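\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\Box$\par\vspace{2ex}}
\newenvironment{remark}[1]{\par\noindent\textbf{Remark (#1).}\ }{\par\vspace{2ex}}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\db}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Rates for Evaluating Modular $L$-Functions\\ from Finitely Many Dirichlet Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
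\maketitle

\begin{abstract}
The approximate functional equation evaluates the $L$-function of an elliptic curve or a holomorphic cusp form of conductor $q$ from its first $N$ coefficients, with an error that decays like $\exp(-2\pi N/\sqrt q)$. Farmer and Ryan asked how much accuracy a limited number of coefficients can yield. We answer this question for these degree two functional equations. For Dirichlet series of weight $k$ and conductor $q\ge q_0>4$ whose coefficients are bounded in mean square, the least worst-case error of any method satisfies
\[
\rho_{N,q}\asymp q^{1/4}\Bigl(\frac N{\sqrt q}\Bigr)^{(k-1)/2}e^{-\kappa(q)N},\qquad N\ge\sqrt q,
\]
uniformly in $N$ and $q$. The exponent $\kappa(q)$ is a value of an Eisenstein series of a Hecke group. It is always more than twice the classical exponent, and
\[
\lim_{q\to\infty}\sqrt q\,\kappa(q)=4\pi,\qquad \lim_{q\to4^+}\kappa(q)=+\infty .
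\]
An explicit linear formula attains this error. The same formula is optimal on the much smaller space of cusp forms for $\Gamma_0(q)$ with root number $+1$. In every even weight and every large level, the least error on the Petersson unit ball is
\[
\rho^*_{N,q}\asymp\Bigl(\frac N{\sqrt q}\Bigr)^{k/2-1}e^{-4\pi N/\sqrt q},\qquad \sqrt q\le N\le q/300 .
\]
\end{abstract}

\section{Introduction}

The functional equation of an $L$-function expresses each of its values as a rapidly convergent series in the Dirichlet coefficients. A computation can use only finitely many coefficients, and producing them is often its most expensive part. Farmer and Ryan \cite{FR} asked how accurately an $L$-function can be computed from such limited data. They found experimentally that the standard formula can be beaten by many orders of magnitude, and they left open whether the attainable accuracy has any absolute limit. We treat their question as a problem of optimal recovery \cite{MR} and solve it for the functional equations of elliptic curves and holomorphic modular forms.

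To state the problem, fix a weight $k>0$, a conductor $q>0$, a root number $\varepsilon$ with $|\varepsilon|=1$, and a point $s_0=\frac12+it$. For a positive integer $N$ we write
\[
\lambda:=\sqrt q,\qquad X:=\frac N{\sqrt q},\qquad \nu:=\frac{k-1}2 .
\]
Let $\cD_{k,q}$ be the real vector space of Dirichlet series $L(s)=\sum_{n\ge1}b_nn^{-s}$ with polynomially bounded coefficients such that
\[
\Lambda(s):=\Bigl(\frac\lambda{2\pi}\Bigr)^{s+\nu}\Gamma(s+\nu)L(s)
\]
is entire, is bounded in vertical strips, and satisfies $\Lambda(s)=\varepsilon\overline{\Lambda(1-\bar s)}$. Some bound on the unknown coefficients is needed, and we impose the Ramanujan bound in mean square:
\[
U(\cD_{k,q}):=\Bigl\{L\in\cD_{k,q}:\ \sum_{n\le M}|b_n|^2\le M\ \text{ for all }M\ge1\Bigr\}.
\]
By the Rankin--Selberg estimate, the $L$-function of any holomorphic newform of weight $k$, level $q$ and root number $\varepsilon$ is a multiple of an element of this set. The optimal error is
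\[
\rho_{N,q}:=\inf_{\cA}\ \sup_{L\in U(\cD_{k,q})}\bigl|L(s_0)-\cA(b_1,\dots,b_N)\bigr|,
\]
where $\cA$ runs over all maps $\mathbb C^N\to\mathbb C$. Hecke \cite{Hecke} proved that $\cD_{k,q}$ has finite dimension for $q\le4$, so that $\rho_{N,q}$ vanishes for large $N$. For $q>4$ the dimension is infinite, and this is the case we study.

The methods in use are forms of the approximate functional equation.
\begin{itemize}
\item Incomplete gamma weights \cite[1968]{Lavrik}, \cite[1985]{BGZ}, \cite[2004]{Dok}: the Mellin integral for $\Lambda$ is split at its point of symmetry. For an elliptic curve with $\varepsilon=1$ this gives
\[
L(\tfrac12)=2\sum_{n\ge1}b_nn^{-1/2}e^{-2\pi n/\sqrt q}.
\]
In every weight the bound for the error after $N$ terms is, up to powers of $N$ and $q$,
\begin{equation}\label{eq:classical}
\exp\bigl(-2\pi N/\sqrt q\bigr).
\end{equation}
\item Auxiliary test functions \cite[2005]{Rub}, \cite[2018]{Cohen}: $\Lambda(s)$ is first multiplied by an entire function. The usual choice, an exponential, moves the splitting point. It controls cancellation for large $t$ but does not increase the exponent in \eqref{eq:classical}.
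\item Optimized combinations \cite[2014]{FR}, \cite[2026]{BS}: many test functions are combined by least squares or linear programming, in order to evaluate an $L$-function or to constrain its coefficients. The gains are found numerically, case by case, and mainly in higher degree.
\end{itemize}
As far as we know, neither a better exponent than \eqref{eq:classical} nor a lower bound valid for all methods has been published.

Our first result determines $\rho_{N,q}$ up to a constant factor. Let $G$ be the Hecke group generated by $S\tau=-1/\tau$ and $T\tau=\tau+\lambda$, let $G_\infty=\langle T\rangle$, and put
\begin{equation}\label{eq:kappa}
\kappa(q):=\frac{2\pi}{\sqrt q}\sum_{\gamma\in G_\infty\backslash G}\Im(\gamma i)
=\frac{2\pi}{\sqrt q}\sum_{\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in G_\infty\backslash G}\frac1{c^2+d^2}.
\end{equation}
Theorem~\ref{thm:sharp} states that, for each $q_0>4$,
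\[
\rho_{N,q}\asymp q^{1/4}X^{(k-1)/2}e^{-\kappa(q)N},\qquad q\ge q_0,\quad N\ge\sqrt q,
\]
with constants depending only on $k$, $t$ and $q_0$. The exponent satisfies
\begin{equation}\label{eq:kappa-lower}
\kappa(q)>\frac{4\pi^2}{q}\coth\frac\pi{\sqrt q}>\frac{4\pi}{\sqrt q},
\end{equation}
and
\begin{equation}\label{eq:kappa-limits}
\kappa(q)=\frac{4\pi}{\sqrt q}\Bigl(1+\frac{\pi^2}{3q}+O(q^{-2})\Bigr)\quad(q\to\infty),\qquad
\lim_{q\to4^+}\kappa(q)=+\infty .
\end{equation}
Thus an absolute limit exists exactly when $q>4$. At high precision, fewer than half of the coefficients demanded by \eqref{eq:classical} are needed. For $q=11$, for example, \eqref{eq:kappa-lower} gives a saving by a factor greater than $2.5$.

The series that prove the lower bound need not come from congruence subgroups. One might therefore hope for much shorter formulas that are valid only for $L$-functions of arithmetic origin. Our second result rules this out in large level. Let $k$ be even, let $q$ be an integer, and let $\rho^*_{N,q}$ be the optimal error on the Petersson unit ball of the cusp forms for $\Gamma_0(q)$ with root number $+1$. Put
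\begin{equation}\label{eq:theta}
\theta_2:=\frac1{288},\qquad \theta_k:=\frac{k-2}{24}\quad(k\ge4).
\end{equation}
Theorem~\ref{thm:sharp-cusp} states that, for $0<\theta<\theta_k$ and all large $q$,
\[
\rho^*_{N,q}\asymp X^{k/2-1}e^{-4\pi X},\qquad \sqrt q\le N\le\theta q .
\]
The range has the right order of magnitude, since for prime $q$ the valence formula gives $\rho^*_{N,q}=0$ when $N\ge k(q+1)/24$. In weight two and large prime level it follows that every linear formula with $N$ terms makes an error $\gg e^{-4\pi N/\sqrt q}$ on some newform (Corollary~\ref{cor:newforms}). In the same range we obtain the optimal exponent under the pointwise Ramanujan bound used in \cite{FR}.

The proofs rest on three constructions.
\begin{itemize}
\item \emph{One formula for both upper bounds.} Following Hecke \cite{Hecke}, \cite[Chapter~4]{BK}, we write a modular form for $G$ as a fixed form times a power series in a conformal coordinate $J$ on $G\backslash\bH$. We truncate this series instead of the Fourier series. Koebe's theorem and a particular choice of the fixed form make the estimates uniform in $q$.
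\item \emph{An explicit extremal series.} A power of $J$ times a Szeg\H o kernel gives the lower bound for $\rho_{N,q}$. Its coefficients are controlled by subordination.
\item \emph{Cusp forms with a zero of high order.} For $\Gamma_0(q)$ we replace $J^N$ by a real power of an eta product, and construct a form peaking at the Fricke fixed point. This uses H\"ormander's $\db$ method \cite{Hor} in the manner of Tian's peak sections \cite{Tian}. In weight two the curvature has the wrong sign, and we substitute Selberg's spectral gap \cite{Selberg}. That gap was used for a related purpose, the gonality of modular curves, in \cite{Abr}.
\end{itemize}

Our lower bounds do not restrict nonlinear methods that exploit the Euler product or the integrality of the coefficients, as those of \cite{BS} do. We also do not treat degrees above two. Within degree two, the following questions remain.
\begin{enumerate}
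\item Is $\kappa(q)$ also the optimal exponent for the gamma factors of Maass forms?
\item For fixed $q$ and $N\to\infty$, does $\kappa(q)$ remain optimal under the pointwise Ramanujan bound?
\end{enumerate}

\section{Sharp rate for recovery from the functional equation}
\label{sec:hecke}

In this section $q\ge q_0>4$, and implied constants depend only on $k$, $t$ and $q_0$. We write $\tau=x+iy$ for a point of the upper half-plane $\bH$, and set $e(u)=e^{2\pi iu}$, $Z=e(\tau/\lambda)$ and $\kappa=\kappa(q)$.

Let $\cM^\pm$ be the space of functions
\[
f(\tau)=\sum_{n\ge1}b_nn^\nu Z^n,\qquad f(-1/\tau)=\pm(\tau/i)^kf(\tau),
\]
with polynomially bounded $b_n$. Hecke's correspondence \cite[Chapter~2]{BK} says that $f\in\cM^\pm$ if and only if the function $\Lambda$ formed from the $b_n$ is entire, is bounded in vertical strips, and satisfies $\Lambda(s)=\pm\Lambda(1-s)$. In that case
\begin{equation}\label{eq:mellin}
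L(s_0)=\frac{(2\pi/\lambda)^{k/2+it}}{\Gamma(k/2+it)}\int_1^\infty f(iy)\,y^{k/2}\bigl(y^{it}\pm y^{-it}\bigr)\frac{dy}y .
\end{equation}
The factor before the integral has modulus $\asymp\lambda^{-k/2}$. Fix a square root of $\varepsilon$. A series belongs to $\cD_{k,q}$ exactly when its coefficients have the form
\begin{equation}\label{eq:split}
b_n=\varepsilon^{1/2}(b_n^++ib_n^-),
\end{equation}
where the $b_n^\pm$ are real and define elements of $\cM^\pm$. It therefore suffices to study $\cM^+$ and $\cM^-$.

We shall estimate the integral in \eqref{eq:mellin} by the following form of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $c,C>0$ and $X\ge1$, and let $\psi$ be continuous on $[1,\infty)$ with
\[
|\psi(y)|\le Cy^Ce^{-cX(y-1)^2/y}.
\]
Then $\int_1^\infty|\psi(y)|\,dy/y\ll X^{-1/2}$. If also $\Re\psi(y)\ge ce^{-CX(y-1)^2}$ on $[1,2]$, then
\[
\Bigl|\int_1^\infty\psi(y)\cos(t\log y)\frac{dy}y\Bigr|\gg X^{-1/2},\qquad X\ge X_1 .
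\]
Here $X_1$ and the implied constants depend only on $c$, $C$ and $t$.
\end{lemma}

\begin{proof}
Fix $y_0\in(1,2]$ with $|t|\log y_0\le1$. For $y\ge y_0$ we have $(y-1)^2/y\gg y$, so this range contributes $O(e^{-c'X})$ to either integral, for some $c'>0$. On $[1,y_0]$ the cosine exceeds $1/2$, and comparison with Gaussian integrals gives both claims.
\end{proof}

\subsection{Upper bound}

The group $G$ is the free product of $\langle S\rangle$ and $\langle T\rangle$, and has the fundamental domain
\[
\cF:=\{\tau\in\bH:\ |x|\le\lambda/2,\ |\tau|\ge1\}.
\]
Let $h$ map the interior of the right half of $\cF$ conformally onto the half-strip $\{0<\Re\zeta<\lambda/2,\ \Im\zeta>0\}$, sending the boundary points $1,\lambda/2,\infty$ to $0,\lambda/2,\infty$. Then $h(i)=ih_0$ for some $h_0>0$. Repeated reflection of the right half of $\cF$ in its three geodesic sides tiles $\bH$. By Schwarz reflection, $h$ extends to a holomorphic map $\bH\to\bH$ with
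\[
h(\tau+\lambda)=h(\tau)+\lambda,\qquad h(-1/\tau)=h(\tau).
\]
The zeros of $h'$ are the points of the orbit of $i$, and they are simple. Set
\[
J:=e(h/\lambda),\qquad g:=\Im h,\qquad r:=J(i)=e^{-2\pi h_0/\lambda}.
\]
The function $J$ identifies $G\backslash\bH$ with the punctured unit disk. As a function of $Z$, it is a holomorphic self-map of the unit disk with a simple zero at the origin and no other zero. In particular $h(\tau)-\tau$ is holomorphic at $Z=0$.

\begin{lemma}[The exponent]\label{lem:kappa}
We have
\begin{equation}\label{eq:eisenstein}
g(\tau)=\sum_{\gamma\in G_\infty\backslash G}\Im(\gamma\tau).
\end{equation}
Consequently $r=e^{-\kappa}$. Moreover, \eqref{eq:kappa-lower} and \eqref{eq:kappa-limits} hold.
\end{lemma}

\begin{proof}
The function $g$ is positive and harmonic, and $g=y+O(1)$ as $y\to\infty$. Its Herglotz representation therefore has a point mass at $\infty$ that contributes $y$. By invariance it has a point mass at $\gamma^{-1}\infty$ that contributes $\Im(\gamma\tau)$. Distinct cosets give distinct points, so the series in \eqref{eq:eisenstein} converges and is at most $g$. The difference of the two sides is a nonnegative harmonic function of $J$, bounded above by $g-y$. It is thus bounded near $J=0$ and tends to $0$ as $|J|\to1$. Hence it vanishes.

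The cosets are represented, once each, by the elements $\gamma$ and $\gamma S$, where $\gamma=ST^{n_1}\cdots ST^{n_j}$ with $j\ge0$ and nonzero integers $n_1,\dots,n_j$. The lower row of $\gamma$ is $(d_{j-1},d_j)$, where
\[
d_{-1}=0,\qquad d_0=1,\qquad d_j=n_j\lambda d_{j-1}-d_{j-2}.
\]
Since $Si=i$,
\begin{equation}\label{eq:kappa-series}
\kappa=\frac{4\pi}\lambda\sum_{j\ge0}\ \sum_{n_1,\dots,n_j\ne0}\frac1{d_{j-1}^2+d_j^2}.
\end{equation}
The terms with $j\le1$ add up to $\sum_{n\in\mathbb Z}(1+n^2q)^{-1}=(\pi/\lambda)\coth(\pi/\lambda)$, which proves \eqref{eq:kappa-lower}. By induction $|d_j|\ge\frac12|n_j|\lambda|d_{j-1}|$, so the terms with a given $j$ add up to at most $(4\pi^2/(3q))^j$. This gives the expansion in \eqref{eq:kappa-limits}.

At $\lambda=2$ the group $G$ is the theta group, whose lower rows are all coprime pairs $(c,d)$ with $c+d$ odd. The series then diverges, and Fatou's lemma applied to \eqref{eq:kappa-series} gives the limit in \eqref{eq:kappa-limits}.
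\end{proof}

The next lemma is the source of the uniformity in $q$. It involves the Blaschke factor
\[
B:=\frac{r-J}{1-rJ}.
\]

\begin{lemma}[Distortion estimates]\label{lem:distortion}
We have $h_0\asymp1$ and
\begin{equation}\label{eq:axis}
g(iy)-h_0\asymp\frac{(y-1)^2}y,\qquad y\ge1.
\end{equation}
For $\tau\in\cF$,
\begin{equation}\label{eq:onF}
y\le g(\tau)\ll y,\qquad |h'(\tau)|^2\asymp|B(\tau)|\asymp\frac{|\tau-i|^2}{|\tau|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma:=\{\zeta\in\mathbb C:|\Re\zeta|<\lambda\}$. By reflection, the inverse of the original map $h$ extends to a conformal map of $\Sigma\setminus[-ih_0,ih_0]$ onto
\[
\Omega:=\{\tau\in\mathbb C:\ |\Re\tau|<\lambda,\ |\tau|>1,\ |\tau-\lambda|>1,\ |\tau+\lambda|>1\}.
\]
Compose it with $w(\tau)=\tau-1/\tau$, which maps $\{|\tau|>1\}$ conformally onto $\mathbb C\setminus[-2i,2i]$. The composite $\sigma$ is symmetric about the imaginary axis and has imaginary boundary values on the slit. It therefore extends to a univalent function on $\Sigma$ that maps the slit onto $[-2i,2i]$. We have $\sigma(0)=0$, $\sigma(ih_0)=2i$ and
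\begin{equation}\label{eq:sigma}
\sigma(h(\tau))=\tau-1/\tau,\qquad\tau\in\cF .
\end{equation}

The image $\sigma(\Sigma)$ lies in $\{|\Re w|<\lambda\}$. Every point outside the image equals $w(\tau')$ for some $\tau'$ with $|\Re\tau'|\ge\lambda-1$. For $\tau\in\cF$,
\[
|w(\tau)-w(\tau')|=|\tau-\tau'|\,\Bigl|1+\frac1{\tau\tau'}\Bigr|
\ge\Bigl(\frac\lambda2-1\Bigr)\Bigl(1-\frac1{\lambda-1}\Bigr)\gg\lambda .
\]
Thus, for $\zeta$ in the half-strip $h(\cF)=\{|\Re\zeta|\le\lambda/2,\ \Im\zeta>0\}$, both $\dist(\zeta,\partial\Sigma)$ and $\dist(\sigma(\zeta),\partial\sigma(\Sigma))$ are $\asymp\lambda$. By Koebe's theorem \cite[Corollary~1.4]{Pom}, $|\sigma'(\zeta)|$ is within a factor $4$ of the ratio of the second distance to the first. Hence
\[
|\sigma'(\zeta)|\asymp1,\qquad\zeta\in h(\cF).
\]

The map $\sigma$ sends the imaginary axis monotonically into itself. Integrating along it gives $h_0\asymp1$ and \eqref{eq:axis}. Differentiating \eqref{eq:sigma} gives
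\[
|h'(\tau)|\asymp|1+\tau^{-2}|\asymp|\tau-i|/|\tau|,\qquad\tau\in\cF .
\]
In particular $|h'|\ll1$ on $\cF$. Each $\tau\in\cF$ is joined to the real axis, where $g$ tends to $0$, by a path in $\cF$ of length $O(y)$. So $g\ll y$. The inequality $g\ge y$ follows from \eqref{eq:eisenstein}.

For $|\Re u|\le\lambda/2$ and $\Im u\ge-h_0$ we have $|1-e(u/\lambda)|\asymp\min\{1,|u|/\lambda\}$. With $\zeta=h(\tau)$, and since $r\asymp1$,
\[
|B|=r\,\frac{|1-e((\zeta-ih_0)/\lambda)|}{|1-e((\zeta+ih_0)/\lambda)|}
\asymp\frac{\min\{\lambda,|\zeta-ih_0|\}}{\min\{\lambda,1+|\zeta-ih_0|\}}
\asymp\min\{1,|\zeta-ih_0|\}.
\]
The bound on $\sigma'$ gives $|\sigma(\zeta)-2i|\ll|\zeta-ih_0|$. Koebe's one-quarter theorem on the disk about $ih_0$ of radius $\min\{1,|\zeta-ih_0|\}$ gives $|\sigma(\zeta)-2i|\gg\min\{1,|\zeta-ih_0|\}$. Finally $\sigma(\zeta)-2i=(\tau-i)^2/\tau$, so
\[
|B|\asymp\min\Bigl\{1,\frac{|\tau-i|^2}{|\tau|}\Bigr\}\asymp\frac{|\tau-i|^2}{|\tau|^2}.
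\]
\end{proof}

We can now define the recovery formula. Both $(h')^2$ and $B$ have double zeros on the orbit of $i$ and no other zeros. Hence $\Phi:=(h')^2/B$ is a zero-free holomorphic function of $Z$ in the unit disk, with value $1/r$ at $Z=0$. It is positive on the imaginary $\tau$-axis, and $\Phi(i/y)=y^4\Phi(iy)$. Taking the powers that are positive on that axis, put
\[
\phi_+:=\Phi^{k/4},\qquad \phi_-:=h'\,\Phi^{(k-2)/4}.
\]
These functions are holomorphic in $Z$ and nonzero at $Z=0$. As $h'(i/y)=-y^2h'(iy)$, they satisfy $\phi_\pm(-1/\tau)=\pm(\tau/i)^k\phi_\pm(\tau)$. By \eqref{eq:onF},
\begin{equation}\label{eq:phi}
|\phi_+|\asymp1,\qquad|\phi_-|\ll1,\qquad|h'/\phi_\pm|\ll1\qquad\text{on }\cF .
\end{equation}

Every element of $\cM^-$ vanishes on the orbit of $i$. So for $f\in\cM^\pm$ the quotient $f/\phi_\pm$ is holomorphic and $G$-invariant, and it tends to $0$ at the cusp. Therefore
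\begin{equation}\label{eq:expansion}
f=\phi_\pm\sum_{m\ge1}c_mJ^m,\qquad|J|<1 .
\end{equation}
Comparing powers of $Z$ shows that $c_m$ is a fixed linear combination of $b_1,\dots,b_m$. We define
\begin{equation}\label{eq:rule}
\cA_N^\pm(b_1,\dots,b_N):=\frac{(2\pi/\lambda)^{k/2+it}}{\Gamma(k/2+it)}\sum_{m=1}^Nc_m
\int_1^\infty\phi_\pm(iy)J(iy)^my^{k/2}\bigl(y^{it}\pm y^{-it}\bigr)\frac{dy}y .
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
There is $c_0>0$, depending only on $q_0$, such that for all $f\in\cM^\pm$ and $N\ge\sqrt q$,
\begin{equation}\label{eq:main-upper}
\bigl|L(s_0)-\cA_N^\pm(b_1,\dots,b_N)\bigr|\ll Q_N^{1/2}X^{k/2-1}e^{-\kappa N},
\qquad Q_N:=\sum_{n\ge1}|b_n|^2\Bigl(\frac nN\Bigr)^{k-1}e^{-c_0n/N}.
\end{equation}
In particular, $\rho_{N,q}\ll q^{1/4}X^{(k-1)/2}e^{-\kappa N}$.
\end{theorem}

\begin{proof}
Write $J=e^{-u+i\vartheta}$, so that $u=2\pi g/\lambda$ and $du\,d\vartheta=(2\pi/\lambda)^2|h'|^2dx\,dy$. The mean of $|f/\phi_\pm|^2$ over $\vartheta$ is the nonincreasing function
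\[
I(u):=\sum_{m\ge1}|c_m|^2e^{-2mu}.
\]
By \eqref{eq:onF}, the part of $\cF$ where $1/N\le u\le2/N$ lies in the strip $c_0/(4\pi X)\le y\le1/X$, for a suitable $c_0>0$. From \eqref{eq:phi} and Parseval's identity,
\begin{equation}\label{eq:I}
I(2/N)\le N\int_{1/N}^{2/N}I(u)\,du
\ll\frac N{\lambda^2}\int_{c_0/(4\pi X)}^{1/X}\int_{-\lambda/2}^{\lambda/2}|f|^2\,dx\,dy
\le N^{k-1}Q_N .
\end{equation}

For $y\ge1$ we have $J(iy)=e^{-u}$ with $u\ge\kappa>4\pi/\lambda$. As $N\ge\lambda$, this gives $u-2/N\ge1/\lambda$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_{m>N}c_mJ(iy)^m\Bigr|^2\le I(2/N)\sum_{m>N}e^{-2m(u-2/N)}\ll\lambda\,I(2/N)\,e^{-2Nu}.
\]
By \eqref{eq:axis}, $Nu\ge\kappa N+cX(y-1)^2/y$ for some $c>0$. Subtract \eqref{eq:rule} from \eqref{eq:mellin}, and apply \eqref{eq:phi}, \eqref{eq:I} and Lemma~\ref{lem:laplace}. The error is
\[
\ll\lambda^{-k/2}\cdot\lambda^{1/2}N^{(k-1)/2}Q_N^{1/2}\cdot X^{-1/2}e^{-\kappa N},
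\]
which is \eqref{eq:main-upper}.

For $L\in U(\cD_{k,q})$, apply $\cA_N^+$ and $\cA_N^-$ to the two sequences in \eqref{eq:split}. Since $|b_n^\pm|\le|b_n|$ and $k>0$, summation over dyadic ranges of $n$ gives $Q_N\ll N$ for each of them. The last assertion follows from $N^{1/2}=q^{1/4}X^{1/2}$.
\end{proof}

\begin{remark}{Size of the weights}
Write $\cA_N^\pm=\sum_{n\le N}w_nb_n$. By the residue theorem, the coefficient of $b_n$ in $c_m$ is
\[
\frac{n^\nu}\lambda\int e(n\tau/\lambda)\,\frac{h'(\tau)}{\phi_\pm(\tau)}\,J(\tau)^{-m}\,d\tau,
\]
taken over one period. Integrate along the lower boundary of $\cF\cap\{y\ge y_1\}$ with $y_1$ small. There $|J|\ge r$, so the coefficient is $O(n^\nu r^{-m})$. By \eqref{eq:axis}, the integral in \eqref{eq:rule} is $O(\lambda^{k/2}r^m)$. Hence $|w_n|\ll Nn^\nu$. The gain in the exponent thus involves no exponentially large weights.
\end{remark}

\subsection{Lower bound}

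We construct a series whose first $N$ coefficients vanish and whose value at $s_0$ is as large as Theorem~\ref{thm:upper} allows. The form $\phi_+J^{N+1}$ already has the right exponent. One further factor gives the right power of $q$.

\begin{theorem}[Lower bound]\label{thm:lower}
For $N\ge\sqrt q$ we have $\rho_{N,q}\gg q^{1/4}X^{(k-1)/2}e^{-\kappa N}$.
\end{theorem}

\begin{proof}
Put
\[
P(J):=\frac{1-r^2}{1-rJ},\qquad f:=\lambda^{1/2}N^{k/2}\,\phi_+J^{N+1}P(J)=\sum_{n>N}b_nn^\nu Z^n .
\]
The $b_n$ are real, because $f$ is real on the imaginary axis.

We first bound the coefficients. The functions $y^k|\phi_+|^2$ and $g$ are $G$-invariant. On $\cF$ we have $y^k|\phi_+|^2\ll g^k$ by \eqref{eq:onF} and \eqref{eq:phi}, so this holds on all of $\bH$. Therefore
\[
y^k|\phi_+J^{N+1}|^2\ll g^ke^{-4\pi Xg}\ll X^{-k}.
\]
Littlewood's subordination theorem \cite[Theorem~1.7]{Duren} states that composition with a holomorphic self-map of the disk fixing the origin does not increase the $H^2$ norm. Applied to $Z\mapsto J$, it gives, for every $y>0$,
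\[
\frac1\lambda\int_0^\lambda|P(J(x+iy))|^2dx\le\|P\|_{H^2}^2=1-r^2\asymp\frac1\lambda .
\]
Combining the two bounds with Parseval's identity, we obtain
\[
\sum_n|b_n|^2n^{k-1}e^{-4\pi ny/\lambda}\ll(\lambda/y)^k,\qquad y>0 .
\]
The choice $y=\lambda/M$ gives $\sum_{M/2<n\le M}|b_n|^2\ll M$, and hence $\sum_{n\le M}|b_n|^2\ll M$. Thus $f\in\cM^+$, and its Dirichlet series $L$ satisfies $\pm c\,\varepsilon^{1/2}L\in U(\cD_{k,q})$ for some $c\gg1$. These two series have the same first $N$ coefficients, so $\rho_{N,q}\ge c|L(s_0)|$.

For $y\ge1$ we have $0<J(iy)\le r$, and so $0<P(J(iy))\le1$. For $1\le y\le2$ we have $1-rJ(iy)\ll1/\lambda$, and so $P(J(iy))\gg1$. By \eqref{eq:axis} and \eqref{eq:phi}, the function
\[
\psi(y):=y^{k/2}\phi_+(iy)\,\bigl(J(iy)/r\bigr)^{N+1}P(J(iy))
\]
satisfies both hypotheses of Lemma~\ref{lem:laplace}. For $X\ge X_1$, formula \eqref{eq:mellin} now gives
\[
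|L(s_0)|\gg\lambda^{-k/2}\cdot\lambda^{1/2}N^{k/2}r^{N+1}X^{-1/2}\asymp q^{1/4}X^{(k-1)/2}e^{-\kappa N}.
\]

If $1\le X<X_1$, put $N_1=\lceil X_1\lambda\rceil$. The optimal error is nonincreasing in $N$, and $\kappa N_1\ll1$. Hence $\rho_{N,q}\ge\rho_{N_1,q}\gg q^{1/4}$, which is the claim in this range.
\end{proof}

\subsection{Sharp estimates}

The bounds of Theorems~\ref{thm:upper} and~\ref{thm:lower} differ only by a constant factor, so we have proved the following.

\begin{theorem}[Sharp rate]\label{thm:sharp}
Let $k>0$, $t\in\mathbb R$ and $q_0>4$. There are $c_1,c_2>0$, depending only on these numbers, such that for all $q\ge q_0$, all $|\varepsilon|=1$ and all $N\ge\sqrt q$,
\[
c_1q^{1/4}\Bigl(\frac N{\sqrt q}\Bigr)^{(k-1)/2}e^{-\kappa(q)N}
\le\rho_{N,q}\le
c_2q^{1/4}\Bigl(\frac N{\sqrt q}\Bigr)^{(k-1)/2}e^{-\kappa(q)N}.
\]
\end{theorem}

\begin{remark}{Comparison with the classical formula}
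For fixed $q>4$, the least number of coefficients that guarantees an error below $e^{-D}$ is asymptotic to $D/\kappa(q)$ as $D\to\infty$. The bound \eqref{eq:classical} calls for $D\sqrt q/(2\pi)$ coefficients. The series \eqref{eq:kappa} accounts for the difference. The identity coset contributes the classical exponent $2\pi/\sqrt q$, and the coset of $S$ contributes the same amount again. The remaining cosets involve $T$, and so reflect the fact that the coefficients are indexed by integers.
\end{remark}

\section{Optimal recovery for cusp forms on $\Gamma_0(q)$}
\label{sec:cusp}

From now on $k\ge2$ is even and $q\ge5$ is an integer. We fix $0<\theta<\theta_k$, with $\theta_k$ as in \eqref{eq:theta}, and assume that $\sqrt q\le N\le\theta q$. Implied constants depend only on $k$, $t$ and $\theta$.

Let $S_k^+(q)$ be the space of cusp forms $F(z)=\sum_{n\ge1}b_n(F)n^\nu e(nz)$ of weight $k$ for $\Gamma_0(q)$ such that $f(\tau):=F(\tau/\lambda)$ belongs to $\cM^+$. This is the eigenspace of the Fricke involution with root number $+1$. With $d\mu=y^{-2}dx\,dy$, put
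\[
\|F\|^2:=\int_{\Gamma_0(q)\backslash\bH}|F|^2y^k\,d\mu,\qquad
\rho^*_{N,q}:=\inf_\cA\ \sup_{F\in S_k^+(q),\ \|F\|\le1}\bigl|L(F,s_0)-\cA(b_1,\dots,b_N)\bigr| .
\]
For any orthonormal basis $\mathcal B$ of $S_k^+(q)$,
\begin{equation}\label{eq:duality}
\begin{aligned}
\rho^*_{N,q}&=\max\bigl\{|L(F,s_0)|:\ F\in S_k^+(q),\ \|F\|\le1,\ b_1=\dots=b_N=0\bigr\}\\
&=\min_{w\in\mathbb C^N}\biggl(\sum_{F\in\mathcal B}\Bigl|L(F,s_0)-\sum_{n\le N}w_nb_n(F)\Bigr|^2\biggr)^{1/2}.
\end{aligned}
\end{equation}
Indeed, the maximum is a lower bound for $\rho^*_{N,q}$, since $F$ and $-F$ then have the same data. The minimum is the error of the best linear method. The two are equal by Hilbert space duality.

\subsection{Upper bound: the same recovery formula}

We only need to bound $Q_N$ by the Petersson norm. The argument is standard; compare \cite[Lemma~2.10]{Iwaniec}.

\begin{lemma}\label{lem:upper-cusp}
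For $F\in S_k^+(q)$ we have $|b_1(F)|\ll\|F\|$ and
\[
\bigl|L(F,s_0)-\cA_N^+(b_1,\dots,b_N)\bigr|\ll X^{k/2-1}e^{-4\pi X}\|F\| .
\]
\end{lemma}

\begin{proof}
Let $Y>0$ and $z\in\bH$. Consider the lower rows $\pm(c,d)$ of the elements $\gamma\in\Gamma_0(q)$ with $\Im\gamma z\ge Y$. The vectors $cz+d$ have squared length at most $\Im z/Y$. Two of them that come from different rows span a parallelogram of area at least $q\Im z$. The lines through them therefore meet at an angle of at least $qY$, and there are at most $1+\pi/(qY)$ rows. Integrating $|F|^2y^k\,d\mu$ over $[0,1]\times[Y,2Y]$ gives
\[
\sum_n|b_n|^2(nY)^{k-1}e^{-8\pi nY}\ll\Bigl(1+\frac1{qY}\Bigr)\|F\|^2 .
\]
The choice $Y=1$ proves the first claim. The choice $Y=c_0/(8\pi N)$ gives $Q_N\ll\|F\|^2$. The second claim follows from Theorem~\ref{thm:upper}, with $q_0=5$, and \eqref{eq:kappa-lower}.
\end{proof}

\subsection{Lower bound: a cusp form peaking at the Fricke point}

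In the variable $\tau=\lambda z$, the group $\Gamma_0(q)$ becomes
\[
\Gamma:=\Bigl\{\begin{pmatrix}a&b\lambda\\c\lambda&d\end{pmatrix}:\ a,b,c,d\in\mathbb Z,\ ad-bcq=1\Bigr\},
\]
which is normalized by $S$. Integrals without a stated domain are over $\Gamma\backslash\bH$. Thus $\int|f|^2y^k\,d\mu=\lambda^k\|F\|^2$.

Let $\eta$ be Dedekind's function. The function $V(z):=(\Im z)^{1/2}|\eta(z)|^2$ is bounded and invariant under $\mathrm{SL}_2(\mathbb Z)$. Put
\[
\alpha:=\frac{24N}{q+1},\qquad \ell:=k-\alpha,\qquad X':=\frac{\alpha\lambda}{24}=\frac{q}{q+1}X .
\]
Then $\alpha<24\theta$ and $3/2\le\ell\le k$. Taking the branch that is positive on the imaginary axis, define
\[
E(\tau):=\bigl(\eta(\tau/\lambda)\eta(\lambda\tau)\bigr)^\alpha,\qquad
\omega:=y^\alpha|E|^2=\bigl(V(\tau/\lambda)V(\lambda\tau)\bigr)^\alpha .
\]
The weight $\omega$ is invariant under $\Gamma$ and $S$. It decays exponentially at every cusp of $\Gamma$, together with its derivatives. The bound $V(z)\ll e^{-\pi\Im z/12}$ and the product formula for $\eta$ give
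\begin{equation}\label{eq:omega}
\omega\ll e^{-Xy}\ \text{ on }\bH,\qquad \omega\sim y^\alpha e^{-4\pi Ny/\lambda}\ \text{ as }y\to\infty .
\end{equation}
Since $V(iy/\lambda)=V(i\lambda/y)$, the product formula also gives
\begin{equation}\label{eq:omega-axis}
\omega(iy)^{1/2}\le\lambda^{\alpha/2}e^{-4\pi X'}e^{-2\pi X'(y-1)^2/y},\qquad y\ge1,
\end{equation}
and the two sides are comparable for $1\le y\le2$.

We shall solve a $\db$ equation with the weight $\omega^{-1}$. For a smooth function $\xi$ of weight $2-k$ under $\Gamma$, set
\[
W:=y^{2-k}\omega,\qquad\|\xi\|_W^2:=\int|\xi|^2W\,d\mu,\qquad\cE(\xi):=\int|\db\xi|^2W\,dx\,dy .
\]

\begin{lemma}[Weighted coercivity]\label{lem:coercive}
Let $\xi$ be smooth, of weight $2-k$, and compactly supported modulo $\Gamma$. If $k\ge4$, then $\|\xi\|_W^2\ll\cE(\xi)$. If $k=2$, then $\min_{c\in\mathbb C}\|\xi-c\|_W^2\ll\cE(\xi)$.
\end{lemma}

\begin{proof}
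Put $\partial_W\xi:=W^{-1}\partial(W\xi)$. As $\log|E|$ is harmonic,
\[
\db\partial_W-\partial_W\db=\partial\db\log W=\frac{k-2-\alpha}{4y^2}.
\]
Integration by parts, which may be done on a torsion-free subgroup of finite index, gives the Bochner--Kodaira identity
\begin{equation}\label{eq:BK}
\cE(\xi)=\int|\partial_W\xi|^2W\,dx\,dy+\frac{k-2-\alpha}4\|\xi\|_W^2 .
\end{equation}
For $k\ge4$ we have $k-2-\alpha>k-2-24\theta>0$, and the claim follows.

Let $k=2$, so that $W=\omega$. Because $\omega$ decays exponentially at the cusps, \eqref{eq:BK} remains true when a constant is added to $\xi$. Assume $\xi\ne0$. Let $\xi_0$ be $\xi$ minus its orthogonal projection onto the constants, and put $\delta:=\cE(\xi)/\|\xi_0\|_W^2$. We must show that $\delta\gg1$.

Every $\zeta$ in the span of $1$ and $\xi_0$ satisfies $\cE(\zeta)\le\delta\|\zeta\|_W^2$. Put $v:=|\zeta|\omega^{1/2}$. From $\partial(v^2)=\omega\bigl(\bar\zeta\,\partial_W\zeta+\zeta\,\overline{\db\zeta}\bigr)$ we get the diamagnetic inequality
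\[
|\nabla v|\le\bigl(|\db\zeta|+|\partial_W\zeta|\bigr)\omega^{1/2}\quad\text{almost everywhere}.
\]
Together with \eqref{eq:BK}, it yields
\[
\int|\nabla v|^2dx\,dy\le\beta\int v^2d\mu,\qquad\beta:=\Bigl(\sqrt\delta+\sqrt{\delta+\alpha/4}\Bigr)^2 .
\]
Let $\langle\cdot\rangle$ denote the mean with respect to $\mu$ on $\Gamma\backslash\bH$. Selberg's theorem \cite{Selberg} states that, for a congruence subgroup, the spectrum of the Laplacian on the orthogonal complement of the constants lies in $[3/16,\infty)$. Thus $\int|\nabla v|^2dx\,dy\ge\frac3{16}\int(v-\langle v\rangle)^2d\mu$, and so
\begin{equation}\label{eq:flat}
\langle v\rangle^2\ge\Bigl(1-\frac{16\beta}3\Bigr)\langle v^2\rangle .
\end{equation}

Choose an orthogonal basis $\zeta_1,\zeta_2$ of the span with $\langle|\zeta_j|^2\omega\rangle=1$. Let $\zeta=a_1\zeta_1+a_2\zeta_2$, where $(a_1,a_2)$ is uniformly distributed on the unit sphere of $\mathbb C^2$. Then $\langle v^2\rangle=1$. Since $|a_1|^2$ is uniform on $[0,1]$, the expectation of $|a_1|$ is $2/3$. By unitary invariance, the expectation of $\langle v\rangle$ is
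\[
\frac23\Bigl\langle\bigl(|\zeta_1|^2\omega+|\zeta_2|^2\omega\bigr)^{1/2}\Bigr\rangle\le\frac{2\sqrt2}3 .
\]
Some $\zeta$ therefore has $\langle v\rangle^2\le8/9$, and \eqref{eq:flat} forces $\beta\ge1/48$. As $\sqrt\beta\le2\sqrt\delta+\sqrt{\alpha/4}$ and $\theta<1/288$, we conclude that
\[
2\sqrt\delta\ge48^{-1/2}-(6\theta)^{1/2}>0 .
\]
\end{proof}

\begin{lemma}[Holomorphic correction]\label{lem:dbar}
Let $f_1$ be smooth, of weight $k$ under $\Gamma$, and compactly supported modulo $\Gamma$. There is a holomorphic function $f$ of weight $k$ under $\Gamma$ with
\[
\int|f-f_1|^2y^k\omega^{-1}d\mu\ll\mathcal I:=\int|\db f_1|^2y^k\omega^{-1}dx\,dy .
\]
\end{lemma}

\begin{proof}
For $\xi$ as in Lemma~\ref{lem:coercive}, the form $f_1\xi\,d\tau$ is invariant. Stokes' theorem and the Cauchy--Schwarz inequality give
\[
\Bigl|\int f_1\,\db\xi\,dx\,dy\Bigr|=\Bigl|\int\xi\,\db f_1\,dx\,dy\Bigr|\le\mathcal I^{1/2}\|\xi\|_W .
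\]
For $k=2$ the same holds with $\xi-c$ in place of $\xi$. In all cases Lemma~\ref{lem:coercive} bounds the left side by $O(\mathcal I^{1/2}\cE(\xi)^{1/2})$. By the Riesz representation theorem there is a function $u$ of weight $k$ such that
\[
\int|u|^2W^{-1}dx\,dy\ll\mathcal I,\qquad\int(f_1-u)\,\db\xi\,dx\,dy=0\quad\text{for all }\xi .
\]
Take for $\xi$ the $\Gamma$-periodizations of test functions on $\bH$. Weyl's lemma then shows that $f:=f_1-u$ is holomorphic. Finally, $W^{-1}dx\,dy=y^k\omega^{-1}d\mu$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower-cusp}
For all sufficiently large $q$ we have $\rho^*_{N,q}\gg X^{k/2-1}e^{-4\pi X}$.
\end{lemma}

\begin{proof}
\emph{Construction of the form.}
Let $d_\bH$ be the hyperbolic distance, and put $K(\tau):=((\tau+i)/(2i))^{-\ell}$. Then
\[
y^\ell|K(\tau)|^2=\cosh^{-2\ell}\bigl(\tfrac12d_\bH(\tau,i)\bigr),\qquad (EK)(-1/\tau)=(\tau/i)^k(EK)(\tau).
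\]
The second identity is checked on the imaginary axis. For $\gamma\in\Gamma$ other than $\pm1$,
\[
2\cosh d_\bH(\gamma i,i)=a^2+d^2+q(b^2+c^2)\ge q+2,
\]
so $d_\bH(\gamma i,i)>\log q$. The ball about $i$ of radius $R:=\log\lambda$ therefore embeds in $\Gamma\backslash\bH$. We assume $R\ge3$.

Let $\chi$ be a smooth function of $d_\bH(\tau,i)$ with values in $[0,1]$. We require that it equal $1$ up to distance $R-1$, vanish beyond distance $R$, and satisfy $y|\nabla\chi|\ll1$. Let $f_1$ be the function of weight $k$ under $\Gamma$ that equals $\chi EK$ on the ball and vanishes off its translates. Since $|EK|^2y^k\omega^{-1}=y^\ell|K|^2$ and $\ell\ge3/2$,
\[
\int|f_1|^2y^k\omega^{-1}d\mu\ll1,\qquad\mathcal I\ll e^{(1-\ell)R}=\lambda^{1-\ell}.
\]
Lemma~\ref{lem:dbar} provides a holomorphic $f$ of weight $k$ with
\begin{equation}\label{eq:correction}
\int|f-f_1|^2y^k\omega^{-1}d\mu\ll\lambda^{1-\ell},\qquad\int|f|^2y^k\omega^{-1}d\mu\ll1 .
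\end{equation}
The involution $f\mapsto(\tau/i)^{-k}f(-1/\tau)$ fixes $f_1$ and preserves this weighted norm. After averaging $f$ with its image, we may assume that it fixes $f$ as well.

\emph{Norm and order of vanishing.}
By \eqref{eq:omega}, \eqref{eq:correction} and $X\le\theta\lambda$,
\begin{equation}\label{eq:norm}
\int|f|^2y^kd\mu\ll\int_0^\infty e^{-Xy}y^{\ell-2}dy\int_{\mathbb R}\frac{dx}{(1+x^2)^\ell}+\lambda^{1-\ell}\ll X^{1-\ell}.
\end{equation}
A square integrable holomorphic form of weight $k\ge2$ is cuspidal, so $F(z):=f(\lambda z)$ lies in $S_k^+(q)$. The second parts of \eqref{eq:omega} and \eqref{eq:correction} show that
\[
\int_1^\infty|b_n(F)|^2e^{4\pi(N-n)y/\lambda}y^{\ell-2}\,dy<\infty
\]
for every $n$. As $\ell>1$, it follows that $b_1(F)=\dots=b_N(F)=0$.

\emph{The value at $s_0$.}
The function $p:=f/E$ is holomorphic on $\bH$, and $y^\ell|p|^2=|f|^2y^k\omega^{-1}$ is $\Gamma$-invariant. For any holomorphic function $p_0$ on the hyperbolic unit ball about $iy$, the mean value inequality gives
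\begin{equation}\label{eq:mean}
y^\ell|p_0(iy)|^2\ll\int_{d_\bH(\tau,iy)<1}(\Im\tau)^\ell|p_0(\tau)|^2d\mu(\tau).
\end{equation}
Let $y\ge1$. If $\tau$ and $\gamma\tau$ both lie in this ball, then $d_\bH(\gamma i,i)\le2+2\log y$. The points $\gamma i$, for $\gamma\in\Gamma/\{\pm1\}$, are more than one unit apart, so there are $O(y^2)$ such $\gamma$. Hence \eqref{eq:mean} with $p_0=p$, together with \eqref{eq:correction}, gives
\[
y^{\ell/2}|p(iy)|\ll y,\qquad y\ge1 .
\]
For $1\le y\le2$ the ball lies in the region where $\chi=1$. Then \eqref{eq:mean} with $p_0=p-K$ gives $|p(iy)-K(iy)|\ll\lambda^{(1-\ell)/2}\le\lambda^{-1/4}$. As $K(iy)\ge(2/3)^k$ there, we have $\Re p(iy)\gg1$ on $[1,2]$ once $q$ is large.

Now $f(iy)y^{k/2}=\omega(iy)^{1/2}y^{\ell/2}p(iy)$. By \eqref{eq:omega-axis}, the function
\[
\psi(y):=\lambda^{-\alpha/2}e^{4\pi X'}f(iy)y^{k/2}
\]
satisfies both hypotheses of Lemma~\ref{lem:laplace}. For $X\ge X_1$, it follows from \eqref{eq:mellin}, \eqref{eq:norm} and $X'\le X$ that
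\[
\frac{|L(F,s_0)|}{\|F\|}\gg\frac{\lambda^{\alpha/2}X^{-1/2}e^{-4\pi X}}{X^{(1-\ell)/2}}
=\Bigl(\frac\lambda X\Bigr)^{\alpha/2}X^{k/2-1}e^{-4\pi X}\gg X^{k/2-1}e^{-4\pi X}.
\]
By \eqref{eq:duality}, this proves the lemma for $X\ge X_1$.

If $1\le X<X_1$, put $N_1=\lceil X_1\lambda\rceil$. For large $q$ we have $N_1\le\theta q$, and so $\rho^*_{N,q}\ge\rho^*_{N_1,q}\gg1$.
\end{proof}

\subsection{Sharp estimates}

Lemmas~\ref{lem:upper-cusp} and~\ref{lem:lower-cusp} together prove our second main result.

\begin{theorem}[Sharp rate for cusp forms]\label{thm:sharp-cusp}
Let $k\ge2$ be even, $t\in\mathbb R$ and $0<\theta<\theta_k$. There are $c_1,c_2,q_1>0$, depending only on these numbers, such that for all integers $q\ge q_1$ and $\sqrt q\le N\le\theta q$,
\[
c_1\Bigl(\frac N{\sqrt q}\Bigr)^{k/2-1}e^{-4\pi N/\sqrt q}
\le\rho^*_{N,q}\le
c_2\Bigl(\frac N{\sqrt q}\Bigr)^{k/2-1}e^{-4\pi N/\sqrt q}.
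\]
The upper bound is attained by the formula $\cA_N^+$ of \eqref{eq:rule}.
\end{theorem}

When there are no oldforms, the lower bound passes to individual newforms and to the pointwise Ramanujan class. Here $d(n)$ denotes the number of divisors of $n$.

\begin{corollary}[Newforms and the Ramanujan bound]\label{cor:newforms}
Let $k\in\{2,4,6,8,10,14\}$, let $q\ge q_1$ be prime, and let $\sqrt q\le N\le\theta q$.
\begin{enumerate}
\item For any $w_1,\dots,w_N\in\mathbb C$ there is a normalized newform $F\in S_k^+(q)$ with
\[
\Bigl|L(F,s_0)-\sum_{n\le N}w_nb_n(F)\Bigr|\gg X^{k/2-1}e^{-4\pi X}.
\]
\item The optimal error $\rho^{\mathrm R}_{N,q}$ on the set of $L\in\cD_{k,q}$ with $|b_n|\le d(n)$ for all $n$ satisfies
\[
X^{k/2-1}e^{-4\pi X}\ll\rho^{\mathrm R}_{N,q}\ll(N\log^3N)^{1/2}X^{k/2-1}e^{-4\pi X}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
There are no cusp forms of level one in these weights. Hence the normalized newforms $F_j$ with root number $+1$ form an orthogonal basis of $S_k^+(q)$. The sum $\sum_j\|F_j\|^{-2}$ is the squared norm of the functional $b_1$, which is $O(1)$ by Lemma~\ref{lem:upper-cusp}. The first claim follows from Theorem~\ref{thm:sharp-cusp} and the second line of \eqref{eq:duality}.

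Write a maximizer in \eqref{eq:duality} as $F=\sum_ja_jF_j/\|F_j\|$ with $\sum_j|a_j|^2=1$. The coefficients of the $F_j$ are real. Replacing all $a_j$ by their real parts, or all by their imaginary parts, therefore preserves $b_1=\dots=b_N=0$. One of the two choices retains at least half of $|L(F,s_0)|$. Deligne's bound $|b_n(F_j)|\le d(n)$ \cite{Deligne} and the Cauchy--Schwarz inequality give $|b_n(F)|\ll d(n)$. So for some $c\gg1$ the two series $\pm c\,\varepsilon^{1/2}L(F,s)$ lie in the class and have the same data. This proves the lower bound.

The upper bound follows from \eqref{eq:split}, Theorem~\ref{thm:upper} and \eqref{eq:kappa-lower}, because $\sum_{n\le M}d(n)^2\ll M\log^3(2M)$ gives $Q_N\ll N\log^3N$.
\end{proof}

\begin{remark}{The role of the congruence subgroup}
The formula $\cA_N^+$ uses only the transformation laws under $S$ and $T$, that is, a single functional equation. A cusp form for $\Gamma_0(q)$ has many more symmetries, which correspond to the functional equations of its twists. Theorem~\ref{thm:sharp-cusp} shows that, on the Petersson unit ball and for $\sqrt q\le N\le\theta q$, a method that uses all of them can improve on $\cA_N^+$ by at most a constant factor.
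\end{remark}

\end{document}
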